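\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cc}{{\mathfrak c}}

\begin{document}

\title{Abelian quotients of connected components\\ in groups with NIP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which abelian groups occur as $G^{00}/G^{\infty}$ for a group $G$ definable in a countable NIP theory. They are the abelian quotients of compact metrizable groups by dense $K_\sigma$ normal subgroups, hence the same as in arbitrary countable theories (Theorem \ref{thm:main}). Quotients of profinite abelian groups are realized together with their Borel cardinality. The examples are central extensions of $\SL_2$ over an ordered valued field.
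\end{abstract}

\footnotetext{2020 Mathematics Subject Classification: primary 03C45, 03C60, secondary 03E15, 20J06}
\footnotetext{Key words and phrases: groups with NIP, connected components, Maslov cocycle, Borel cardinality}

\section*{Introduction}

Let $G$ be a group definable over a small set $A$ in a monster model. Among the subgroups of $G$ of bounded index there is a least one that is type-definable over $A$, denoted $G^{00}_A$, and a least one that is $A$-invariant, denoted $G^{\infty}_A$ (or $G^{000}_A$). Under NIP neither depends on $A$. For $G^{00}$, and for $G^{\infty}$ with $G$ abelian, this is due to Shelah \cite{sh1,sh2}. The general case is Gismatullin's theorem \cite{gis}. So $G^{00}/G^{\infty}$ is an invariant of a group with NIP. It is the obstruction to $G/G^\infty$ being Hausdorff, and it measures the difference between Lascar and Kim--Pillay strong types on a principal homogeneous space for $G$ \cite{gn}. The basic problem is to say what this invariant can be.

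Conversano and Pillay \cite{cp1} found the first groups for which it is non-trivial. They also showed that in $o$-minimal expansions of fields it is a compact connected abelian Lie group modulo a dense finitely generated subgroup \cite{cp2}. Gismatullin and Krupi\'nski \cite{gk} obtained further examples, not all with NIP, from $2$-cocycles with finite image. As far as we know, in every published example of a definable group with NIP the quotient is a compact abelian group modulo a countable subgroup. The general upper bound is much weaker. In a countable theory, $G^{00}_\emptyset/G^\infty_\emptyset$ is a compact metrizable group modulo a dense $K_\sigma$ normal subgroup \cite{kr}; see also \cite{kp}.

We show that for abelian quotients this upper bound is the whole truth, even under NIP.

\begin{itemize}
\item An abelian group is isomorphic to $G^{00}/G^\infty$ for some $G$ definable in a countable NIP theory if and only if it is a quotient of a compact metrizable group by a dense $K_\sigma$ normal subgroup (Theorem \ref{thm:main}).
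\item If the compact group is profinite and abelian, then the isomorphism can be chosen to preserve Borel cardinality in the sense of \cite{kps} (Theorem \ref{thm:prof}). Thus under NIP the quotient can have prime exponent, it can be universal among $K_\sigma$ equivalence relations, and it takes continuum many Borel cardinalities.
\end{itemize}

Both results come from one construction. Given \emph{any} abelian group $Z$ with NIP and \emph{any} definable $D\subseteq Z$, we build a group $G$ with NIP such that $G/G^\infty\cong Z/(Z^{00}+\langle D\rangle)$ (Theorem \ref{thm:ext}). Central extensions of $\SL_2$ were already used in \cite{cp1,gk}, and our cocycle is a specialization of the classical Maslov cocycle with values in a Witt group \cite{lv,kt}. The new point is the choice of the specialization. The Witt group of $\R((t^\Gamma))$ is free abelian on $\Gamma/2\Gamma$, so every function from $\Gamma/2\Gamma$ to $Z$ yields a cocycle. If the function is supported on a linearly independent set, it can be made to take arbitrary definable values without destroying NIP.

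We do not decide whether $G^{00}/G^\infty$ can be non-abelian for a definable group with NIP. We show that it cannot when $G$ is an extension of one group by another and the two components agree in both.

Section 1 lists the quoted results. In Section 2 we place a given NIP structure inside a valued field. Section 3 constructs the central extension and computes its components. Section 4 treats profinite groups, Section 5 contains the classification, and Section 6 concerns commutativity.

\section{Basic Notation and Prerequisites}

We work in monster models, and definable groups are $\emptyset$-definable. We write $\cc=2^{\aleph_0}$, and $K_\sigma$ means a countable union of compact sets. The group $G/G^\infty_\emptyset$ carries the logic topology, in which a set is closed when its preimage in $G$ is type-definable over a small set.

\begin{fact}[{\cite[Sections 1, 2, 4, 5]{gis}}]\label{f:gis}
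Let $G$ be a definable group.
\begin{enumerate}
\item[(1)] $G^\infty_\emptyset\subseteq G^{00}_\emptyset$ are normal subgroups, and $G^{00}_\emptyset/G^\infty_\emptyset$ is the closure of the identity in $G/G^\infty_\emptyset$.
\item[(2)] If $a,b\in G$ have the same type over a small model, then $a^{-1}b\in G^\infty_\emptyset$.
\item[(3)] Under NIP, $G^{00}_A$ and $G^\infty_A$ do not depend on $A$, and $(K,+)^\infty=K$ for every infinite definable field $K$.
\end{enumerate}
\end{fact}

It follows from the definitions that $R^\infty\subseteq G^\infty$ for a definable subgroup $R\leq G$. Likewise, a surjective definable homomorphism maps each component onto the corresponding component.

\begin{fact}[\cite{hp}]\label{f:hp}
If $G$ has NIP and is definably amenable, for instance abelian, then $G^{00}=G^\infty$.
\end{fact}

\begin{fact}[\cite{kr}]\label{f:kr}
If $G$ is definable in a countable theory, then the topological group $G/G^\infty_\emptyset$ is isomorphic to a quotient of a compact metrizable group by a $K_\sigma$ normal subgroup.
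\end{fact}

Let the theory be countable and let $M$ be a countable model. By Fact \ref{f:gis}(2), the relation $x^{-1}y\in G^\infty_\emptyset$ descends to the type space $S_G(M)$. Its class under Borel bireducibility is the \emph{Borel cardinality} of $G/G^\infty_\emptyset$ \cite{kps}.

The structure \emph{induced} on a $\emptyset$-definable set $X$ consists of the $\emptyset$-definable subsets of the powers of $X$. The set $X$ is \emph{stably embedded} if every definable subset of a power of $X$ is definable with parameters from $X$.

\begin{fact}[{\cite[Section 2]{js}}]\label{f:js}
Let $M$ have NIP and let $X$ be stably embedded in $M$. Let $X'$ be an expansion of the induced structure on $X$ which has NIP. Then the corresponding expansion $M'$ of $M$ has NIP.
\end{fact}

In this situation the structure induced on $X$ by $M'$ is just $X'$. Indeed, in a saturated model an automorphism of $X'$ extends to an automorphism of $M$ \cite[Appendix]{ch}, and this extension respects the new relations.

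\begin{fact}[\cite{delon,gs,pas}; see {\cite[Appendix A]{simon}}]\label{f:val}
For an ordered abelian group $\Gamma$, the Hahn field $\R((t^\Gamma))$, with its valuation $v$ and its leading coefficient map, has NIP. The value group is stably embedded, and its induced structure is that of a pure ordered group.
\end{fact}

We order $\R((t^\Gamma))$ by the sign of the leading coefficient. This order is definable in the above structure.

We also use two classical theorems \cite{kechris}. By Silver's theorem, a Borel equivalence relation on a standard Borel space has countably many or $\cc$ classes. By Mycielski's theorem, given countably many meagre relations on a non-empty perfect Polish space, there is a Cantor set in which no tuple of distinct points satisfies any of them.

\section{Placing a structure in a valued field}

Fix a subgroup of $\R$ which is a free $\Z_{(2)}$-module of infinite rank. Let $\Gamma$ be a model of its theory as an ordered group, and put $V=\Gamma/2\Gamma$. This theory eliminates quantifiers in the language of ordered groups with divisibility predicates \cite{weis}.

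\begin{lemma}\label{lem:V}
$V$ is stably embedded in $\Gamma$, and its induced structure is that of a pure $\F_2$-vector space.
\end{lemma}
\begin{proof}
Assume that $\Gamma$ is saturated, and let $\bar b$ be a finite, possibly empty, tuple from $\Gamma$. Put $\Gamma_0=\Gamma\cap\Q\bar b$. The image $V_0$ of $\Gamma_0$ in $V$ is finite, and its elements are definable over $\bar b$. It suffices to show that all tuples $(u_1,\dots,u_n)$ from $V$ which are linearly independent over $V_0$ have the same type over $\bar b$. For then every $\bar b$-definable subset of a power of $V$ is definable over $V_0$ in the vector space.

Lift $u_i$ to $\gamma_i\in\Gamma$ so that $\gamma_i$ exceeds the convex subgroup generated by $\Gamma_0,\gamma_1,\dots,\gamma_{i-1}$. Consider $\delta+\sum m_i\gamma_i$ with $\delta\in\Gamma_0$ and $m_i\in\Z$. Its sign is that of the last non-zero $m_i$, or that of $\delta$ if there is none. It is divisible by every odd number. By independence and induction on $k$, it is divisible by $2^k$ if and only if $\delta$ and all $m_i$ are. So the quantifier-free type of $(\gamma_i)$ over $\bar b$ does not depend on $(u_i)$.
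\end{proof}

The next lemma is a simple instance of the theory of expansions by an independent set \cite{bv}.

\begin{lemma}\label{lem:I}
Let $I$ be an infinite linearly independent subset of an $\F_2$-vector space $V$. Then $(V,+,I)$ is $\omega$-stable, $I$ is stably embedded, and its induced structure is that of a pure set.
\end{lemma}
\begin{proof}
Work in a monster model. For a finite tuple $\bar a$, let $I_0$ be the finite set of elements of $I$ needed to write the elements of $\langle\bar a\rangle\cap\langle I\rangle$. Every permutation of $I$ fixing $I_0$ pointwise extends to an automorphism fixing $\bar a$. This gives the two assertions about $I$.

Let $V_1$ be a countable elementary submodel, so that $V_1\cap\langle I\rangle=\langle V_1\cap I\rangle$. For fixed $a\in V_1$ and $n$, the elements $a+b_1+\dots+b_n$ with distinct $b_i\in I\setminus V_1$ are conjugate over $V_1$. So are all elements outside $V_1+\langle I\rangle$. Hence there are countably many $1$-types over $V_1$.
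\end{proof}

\begin{proposition}\label{prop:insert}
Let $Z$ be an infinite one-sorted structure with NIP. There is a structure with NIP consisting of an ordered valued field $K=\R((t^\Gamma))$, the structure $Z$, and an injection $\iota\colon Z\to V=\Gamma/2\Gamma$ with linearly independent image. It induces no new structure on $Z$, and its language is countable if that of $Z$ is.
\end{proposition}
\begin{proof}
Choose $\Gamma$ with $\dim V\geq|Z|$, choose $\iota$, and identify $Z$ with $I=\iota(Z)$. By Lemma \ref{lem:I} and Fact \ref{f:js}, the expansion $V'$ of $(V,+,I)$ by the structure of $Z$ has NIP and induces nothing new on $Z$. By Fact \ref{f:val} and Lemma \ref{lem:V}, the sort $V$ is a stably embedded pure vector space in $K$. Apply Fact \ref{f:js} again, to $K$ and $V'$.
\end{proof}

\section{Central extensions of $\SL_2$}

In this section $(Z,+,\ldots)$ is an infinite abelian group with NIP, and $D\subseteq Z$ is $\emptyset$-definable. We work in a monster model of the structure from Proposition \ref{prop:insert}. Since $Z$ acquires no new structure, the subgroup $Z^\infty=Z^{00}$ is the same as in the original theory.

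Define $\lambda\colon V\to Z$ by $\lambda(\iota(d))=d$ for $d\in D$, and $\lambda(u)=0$ for $u\notin\iota(D)$. For $a\in K^\times$ put
\[
\nu(a)=v(a)+2\Gamma\in V,\qquad [a]=\sgn(a)\,\lambda(\nu(a))\in Z,
\]
and put $[0]=0$. The map $a\mapsto[a]$ is definable and takes values in $\pm D\cup\{0\}$. We have $[1]=0$, $[-a]=-[a]$, and $[ab^2]=[a]$ for $b\neq0$. It also satisfies the Witt relation.

\begin{lemma}\label{lem:witt}
For all $a,b\in K$ we have $[a]+[b]=[a+b]+[ab(a+b)]$.
\end{lemma}
\begin{proof}
This is clear if $ab(a+b)=0$, so assume otherwise. By symmetry there are three cases.

If $v(a)<v(b)$, then $a+b$ has the same sign and the same $\nu$ as $a$. Hence $ab(a+b)$ has the same sign and the same $\nu$ as $b$.

If $v(a)=v(b)$ and $ab<0$, then $ab(a+b)$ and $a+b$ have opposite signs and the same $\nu$. Both sides are $0$.

If $v(a)=v(b)$ and $ab>0$, then all four elements have the same sign and the same $\nu$.
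\end{proof}

For $g\in\SL_2(K)$ let $c(g)$ be the lower left entry of $g$, and put
\[
h(g,g')=-[\,c(g)\,c(g')\,c(gg')\,].
\]
The following computation is the classical one for the Maslov cocycle.

\begin{lemma}\label{lem:cocycle}
$h$ is a normalized $2$-cocycle on $\SL_2(K)$ with values in $Z$.
\end{lemma}
\begin{proof}
For non-zero $x,y,z\in K^2$ put $\omega(x,y,z)=[\det(x,y)\det(y,z)\det(z,x)]$. This function is invariant under $\SL_2(K)$ and under rescaling of each argument. It changes sign under transpositions and vanishes when two arguments are proportional. We claim that
\begin{equation}\label{eq:omega}
\omega(x_0,x_1,x_2)+\omega(x_0,x_2,x_3)=\omega(x_0,x_1,x_3)+\omega(x_1,x_2,x_3).
\end{equation}
If two of the $x_i$ are proportional, this follows from the properties just listed. Otherwise we may assume that $x_3=e:=(1,0)$ and $x_i=(p_i,1)$ for $i\leq2$. Then $\omega(x_i,x_j,e)=[p_j-p_i]$. With $a=p_1-p_0$ and $b=p_2-p_1$, equation \eqref{eq:omega} reads $[ab(a+b)]+[a+b]=[a]+[b]$. This is Lemma \ref{lem:witt}.

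Since $\det(e,ge)=c(g)$, we have $h(g,g')=\omega(e,ge,gg'e)$. Applying \eqref{eq:omega} to $(e,ge,gg'e,gg'g''e)$ gives
\[
h(g,g')+h(gg',g'')=h(g,g'g'')+h(g',g'').
\]
Finally, $h(g,g')=0$ whenever $g$ or $g'$ is upper triangular.
\end{proof}

Let $G$ be the definable group $Z\times\SL_2(K)$ with multiplication
\[
(z,g)(z',g')=(z+z'+h(g,g'),\,gg').
\]
We identify $Z$ with the central subgroup $Z\times\{1\}$. Let $\chi\colon Z\to Z/Z^{00}$ be the quotient map. Put $N=\langle\chi(D)\rangle$, and let $\overline N$ be its closure in the compact group $Z/Z^{00}$.

\begin{theorem}\label{thm:ext}
The group $G$ is definable in a theory with NIP, and
\[
G^\infty=\chi^{-1}(N)\times\SL_2(K),\qquad G^{00}=\chi^{-1}(\overline N)\times\SL_2(K).
\]
The map $(z,g)\mapsto\chi(z)+N$ is a homomorphism with kernel $G^\infty$, and it induces an isomorphism $G^{00}/G^\infty\cong\overline N/N$.
\end{theorem}
\begin{proof}
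Since $h$ takes values in $\pm D\cup\{0\}$, the map in the statement is a homomorphism. Its kernel $H=\chi^{-1}(N)\times\SL_2(K)$ is invariant and has bounded index, so $G^\infty\subseteq H$. We prove the reverse inclusion.

Put
\[
u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad l(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix}.
\]
The map $x\mapsto(0,u(x))$ is a definable homomorphism from $(K,+)$ to $G$. So is $x\mapsto([x],l(x))$, by Lemma \ref{lem:witt}, because $h(l(x),l(y))=-[xy(x+y)]$. By Fact \ref{f:gis}(3), both images lie in $G^\infty$. In particular $G^\infty$ projects onto $\SL_2(K)$.

Every $g$ with $c(g)=x\neq0$ has the form $u(r)l(x)u(r')$. Hence
\[
s(g):=([c(g)],g)=(0,u(r))\,([x],l(x))\,(0,u(r'))\in G^\infty.
\]
Let $x,y\in K^\times$. Put $g=l(x)u(r)$ and $g'=l(y)$, where $r=(1-x-y)/(xy)$. Then $c(g)=x$, $c(g')=y$ and $c(gg')=1$. Therefore
\begin{equation}\label{eq:defect}
s(g)\,s(g')\,s(gg')^{-1}=[x]+[y]-[xy]\in G^\infty\cap Z.
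\end{equation}

Now let $d\in D$, and choose $z_1,z_2\in Z$ so that $d,z_1,z_2$ are distinct. Take $x,y>0$ with $\nu(x)=\iota(d)$ and $\nu(y)=\iota(z_1)+\iota(z_2)$. By linear independence, neither $\nu(y)$ nor $\nu(xy)$ lies in $\iota(Z)$. Thus $[x]=d$ and $[y]=[xy]=0$, and \eqref{eq:defect} gives $d\in G^\infty$.

Since also $Z^{00}=Z^\infty\subseteq G^\infty$, we obtain $H\cap Z=Z^{00}+\langle D\rangle\subseteq G^\infty$. As $G^\infty\subseteq H$ projects onto $\SL_2(K)$, it follows that $G^\infty=H$.

The subgroups of $G$ containing $G^\infty$ are the sets $\chi^{-1}(N_1)\times\SL_2(K)$ with $N\leq N_1\leq Z/Z^{00}$. Such a set is type-definable exactly when $N_1$ is closed. This gives $G^{00}$.
\end{proof}

\section{Profinite quotients}

Let $P$ be a metrizable profinite abelian group, and let $P=U_0\supseteq U_1\supseteq\cdots$ be a basis of open subgroups. Let $N\leq P$ be a dense $K_\sigma$ subgroup. We construct a stable pair $(Z,D)$ to which Theorem \ref{thm:ext} applies and yields $P/N$.

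\begin{lemma}\label{lem:gen}
$N$ is generated by a non-empty compact set $C$.
\end{lemma}
\begin{proof}
Write $N=\bigcup_n C_n$ with $C_n$ compact. Choose finite sets $S_n\subseteq N\cap U_n$ meeting every coset of $U_{n+1}$ in $U_n$. Then $T_n=S_0+\dots+S_{n-1}$, with $T_0=\{0\}$, meets every coset of $U_n$ in $P$. Put
\[
C=\{0\}\cup\bigcup_n\big(S_n\cup((C_n-T_n)\cap U_n)\big).
\]
The $n$-th term is a compact subset of $U_n$, so $C$ is compact. It lies in $N$, and $C_n\subseteq C+T_n\subseteq\langle C\rangle$.
\end{proof}

Let $Z_0$ be the free abelian group on $E_0=C\times\N$. Let $\chi_0\colon Z_0\to P$ send $(c,i)$ to $c$; its image is dense. Expand $Z_0$ by a predicate $E$ for $E_0$ and by predicates for the countably many sets $\chi_0^{-1}(p+U_n)$. Let $Z$ be a monster model of this structure. The predicates determine a surjective homomorphism $\chi\colon Z\to P$, and $\chi(E)=C$.

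Put $F=\langle E\rangle$. Below, $\ell$ ranges over primes. The sets $F$ and $\ell Z+F$ are countable unions of $\emptyset$-definable sets. We have the following properties.

\begin{enumerate}
\item[(Z1)] $Z$ is torsion-free. If $e_1,\dots,e_r\in E$ are distinct and $\sum m_ie_i\in\ell Z$, then $\ell$ divides every $m_i$. In particular $F$ is free on $E$.
\item[(Z2)] For each $c\in C$ there are unboundedly many $e\in E$ with $\chi(e)=c$.
\item[(Z3)] For each small subgroup $A$ and each $p\in P$ there is $w$ with $\chi(w)=p$ and $w\notin A+\ell Z+F$ for all $\ell$.
\end{enumerate}

The first two are immediate. For (Z3) it suffices, by compactness, to do the following in $Z_0$. Given a finite set $A_0$ and numbers $j,n$, we must find $w\in\chi_0^{-1}(p+U_n)$ such that each $w-a$, with $a\in A_0$, has more than $j$ coordinates equal to $\pm1$. Take any element of $\chi_0^{-1}(p+U_n)$ and add $j+1$ differences $(c,i)-(c,i')$ of fresh basis elements.

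\begin{definition}
A small subgroup $A\leq Z$ is \emph{closed} if
\[
A\cap F=\langle A\cap E\rangle\quad\text{and}\quad A\cap(\ell Z+F)=\ell A+\langle A\cap E\rangle\ \text{ for all }\ell.
\]
\end{definition}

Small elementary submodels are closed. Suppose that $A$ is closed and $w$ is as in (Z3). If $a+mw\in\ell Z+F$ with $a\in A$, then $\ell\mid m$. It follows that the sum $A+\Z w$ is direct and closed, and contains no new elements of $E$.

\begin{lemma}\label{lem:bf}
Every isomorphism $\sigma\colon A\to A'$ between closed subgroups which preserves $E$ and $\chi$ is elementary.
\end{lemma}
\begin{proof}
By back-and-forth, it suffices to extend $\sigma$ to a map of the same kind on a given closed $B\supseteq A$.

For a small $E'\subseteq E\setminus A$, the sum $A+\langle E'\rangle$ is direct and closed, and it meets $E$ in $(A\cap E)\cup E'$. So by (Z2) we may first extend $\sigma$ to $A+\langle B\cap E\rangle$. Thus assume that $B\cap E=A\cap E$.

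Then $B/A$ is torsion-free. Indeed, if $\ell b\in A$, then $\ell b=\ell a+f$ with $a\in A$ and $f\in\langle A\cap E\rangle$. By (Z1), $f\in\ell\langle A\cap E\rangle$, and so $b\in A$.

Suppose that $A\leq B_1\leq B$ and $B_1/A$ is finitely generated. Then $B_1=A\oplus\Z w_1\oplus\dots\oplus\Z w_r$ for some $w_i$. Applying (Z3) $r$ times, we extend $\sigma$ to an embedding of $B_1$ which preserves $\chi$, and whose image is closed and meets $E$ in $A'\cap E$.

Now consider the partial type in variables $(x_b)_{b\in B}$ expressing that:
\begin{itemize}
\item $b\mapsto x_b$ is a homomorphism which extends $\sigma$ and preserves $\chi$;
\item $x_b\notin F$ whenever $b\notin\langle A\cap E\rangle$;
\item $x_b\notin\ell Z+F$ whenever $b\notin\ell B+\langle A\cap E\rangle$.
\end{itemize}
The embeddings of the groups $B_1$ show that it is finitely satisfiable. A realization is injective, preserves $E$ and $\chi$, and has closed image.
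\end{proof}

\begin{proposition}\label{prop:stable}
The theory of $Z$ is stable, and $Z^{00}=\ker\chi$. Thus $\chi$ identifies the topological group $Z/Z^{00}$ with $P$.
\end{proposition}
\begin{proof}
Let $A\prec Z$ have size $\cc$, and let $z\in Z$. Take a countable elementary substructure $B\ni z$ of $Z$ expanded by a predicate for $A$.

We check that $A+B$ is closed. Suppose that $a+b\in\ell Z+F$ with $a\in A$ and $b\in B$. By elementarity there is $a_0\in A\cap B$ with $a_0+b\in\ell B+\langle B\cap E\rangle$. Then $a-a_0$ lies in $A\cap(\ell Z+F)=\ell A+\langle A\cap E\rangle$, as required. The same argument gives $(A+B)\cap F=\langle(A\cup B)\cap E\rangle$.

The group $A+B$ is the pushout of $A$ and $B$ over $A\cap B$. By Lemma \ref{lem:bf}, the type of $z$ over $A$ is therefore determined by the isomorphism type of the countable structure $(B,z,A\cap B)$, together with the map $A\cap B\to A$. There are at most $\cc^{\aleph_0}=\cc$ possibilities, so the theory is stable.

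The subgroup $\ker\chi$ is type-definable of bounded index. Conversely, let $\chi(z)=0$, and take $w$ as in (Z3) for the subgroup $A+\Z z$. Then $A\oplus\Z w$ and $A\oplus\Z(w+z)$ are closed, so $w$ and $w+z$ have the same type over $A$ by Lemma \ref{lem:bf}. By Fact \ref{f:gis}(2), $z\in Z^\infty\subseteq Z^{00}$. The induced bijection $Z/Z^{00}\to P$ is continuous, hence a homeomorphism.
\end{proof}

\begin{theorem}\label{thm:prof}
Let $P$ be a metrizable profinite abelian group and $N\leq P$ a dense $K_\sigma$ subgroup. There is a group $G$ definable in a countable NIP theory such that $G=G^{00}$ and $G/G^\infty\cong P/N$. The Borel cardinality of $G/G^\infty$ is that of the coset relation of $N$ on $P$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:ext} to $Z$ and $D=E$, using Proposition \ref{prop:stable} and $\langle\chi(E)\rangle=\langle C\rangle=N$. For a countable model $M$, the map $(z,g)\mapsto\chi(z)$ induces a continuous surjection $S_G(M)\to P$. It reduces the coset relation of $G^\infty$ to that of $N$. A continuous surjection between compact metrizable spaces has a Borel section, and this section is a reduction in the other direction.
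\end{proof}

\begin{example}
(1) Take $P=\F_p^{\N}$ and let $N$ consist of the finitely supported sequences. Then $G^{00}/G^\infty$ is infinite of exponent $p$. In the $o$-minimal setting of \cite{cp2} the quotient is always divisible.

(2) Take $P=\prod_{n\geq1}\Z/2n\Z$, and let $N$ consist of the classes of bounded integer sequences. The relation $\sup_n|x_n-y_n|<\infty$ on $\prod_{n\geq1}\{0,\dots,n-1\}$ embeds in the coset relation of $N$. By \cite{ros}, every $K_\sigma$ equivalence relation is therefore Borel reducible to $G^{00}/G^\infty$. This Borel cardinality appeared for Lascar strong types in \cite{kps}.

(3) Every $F_\sigma$ ideal $\mathcal I$ on $\N$ containing the finite sets is a dense $K_\sigma$ subgroup of $\F_2^{\N}$. So $\mathcal P(\N)/\mathcal I$ occurs. By \cite{mazur}, groups with NIP give continuum many pairwise incomparable Borel cardinalities.
\end{example}

\section{Classification of the abelian quotients}

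Call a group \emph{good} if it is isomorphic to a quotient of a metrizable profinite abelian group by a dense $K_\sigma$ subgroup. Finite direct sums of good groups are good.

In this section $Q$ is a compact metrizable group, $N\lhd Q$ is dense and $K_\sigma$, and $A=Q/N$ is abelian. The group $Q$ itself need not be abelian or profinite. We show that $A$ is good. Write $\pi\colon Q\to A$ for the quotient map, $tA$ for the torsion subgroup, and $A[n]$ for the kernel of multiplication by $n$.

Call a subgroup of $A$ \emph{tame} if its preimage is $K_\sigma$. The subgroups $nA$ and $A[n]$ are tame. So are finite sums, finite intersections and increasing countable unions of tame subgroups. An abelian group is \emph{cotorsion} if all its extensions with torsion-free quotient split; equivalently, if $\operatorname{Ext}(\Q,-)$ vanishes on it. Part (2) of the next lemma is known \cite{hh}.

\begin{lemma}\label{lem:A}
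\begin{enumerate}
\item[(1)] A proper tame subgroup of $A$ has index $\cc$, and $A$ is not a countable union of proper tame subgroups.
\item[(2)] $A$ is cotorsion.
\item[(3)] If $A$ has unbounded exponent, then its maximal divisible subgroup has torsion-free rank $\cc$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A dense $K_\sigma$ subgroup of $Q$ is either meagre or has interior, and in the latter case it equals $Q$. Apply the theorems of Mycielski and Baire.

(2) We must solve every system $x_n=a_n+(n+1)x_{n+1}$, $n\in\N$, in $A$. Lift it to a system $x_n=b_nx_{n+1}^{n+1}$ in $Q$. Every finite subsystem has a solution, and $Q^\N$ is compact.

(3) Let $N_0\ni1$ be a countable dense subset of $N$, given the discrete topology. Let $X$ be the Polish space of sequences $\xi=(x_n,b_n)_n\in(Q\times N_0)^\N$ satisfying $x_n=b_nx_{n+1}^{n+1}$ for all $n$. For $\xi\in X$ the elements $\pi(x_n)$ generate a quotient of $\Q$. So $\pi(x_0)$ lies in the maximal divisible subgroup.

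Let $C\subseteq N$ be compact, and let $m_1,\dots,m_r$ be integers with $m_1\neq0$. We claim that the closed set
\[
\{(\xi_1,\dots,\xi_r)\in X^r : x_0(\xi_1)^{m_1}\cdots x_0(\xi_r)^{m_r}\in C\}
\]
has empty interior. Suppose not. Fixing $\xi_2,\dots,\xi_r$, we obtain $q\in Q$, elements $b_0,\dots,b_{n-1}\in N_0$ and a non-empty open $O\subseteq Q$ with the following property: $x_0^{m_1}q\in C$ for every $\xi\in X$ which starts with these $b_i$ and has $x_n\in O$.

For such $\xi$ we have $x_0=w(x_n)$, where $w\colon Q\to Q$ is continuous and $\pi(w(y))=n!\,\pi(y)$. Every $y\in O\cap N_0$ occurs as $x_n$: take $b_n=y$ and let all later coordinates be $1$. By continuity, $w(y)^{m_1}q\in C$ for all $y\in O$. So $m_1n!\,\pi(y)$ is constant on $O$. But $\pi(O)=A$ because $N$ is dense, so $A$ has bounded exponent. This proves the claim.

The case $(m_1,m_2)=(1,-1)$ and $C=\{1\}$ shows that $X$ is perfect. Mycielski's theorem now gives $\cc$ points of $X$ for which the elements $\pi(x_0)$ are linearly independent.
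\end{proof}

\begin{lemma}\label{lem:div}
Suppose that each $m_p$ is a countable cardinal or $\cc$. Then $\Q^{(\cc)}\oplus\bigoplus_p\Z(p^\infty)^{(m_p)}$ is good.
\end{lemma}
\begin{proof}
Let $P=\prod_q\Z/q\Z$, with $q$ ranging over the primes. Its torsion subgroup $T$ is countable and dense, and $P/T$ is a $\Q$-vector space. Every non-trivial integer linear relation modulo $T$ defines a meagre set. By Mycielski's theorem there is a Cantor set $Y\subseteq P$ which is linearly independent modulo $T$.

Choose disjoint $K_\sigma$ sets $Y_p\subseteq Y$ of cardinality $m_p$, leaving out $\cc$ points of $Y$. Let $N'$ be the preimage in $P$ of the sum of the $\Z_{(p)}$-spans of the sets $Y_p$. It is generated by $T$ and the sets $\{x:nx\in Y_p+T\}$ with $p\nmid n$, so it is $K_\sigma$. Since $\Q/\Z_{(p)}\cong\Z(p^\infty)$, the group $P/N'$ is the required one.
\end{proof}

\begin{proposition}\label{prop:good}
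$A$ is good.
\end{proposition}
\begin{proof}
We use the structure theory of cotorsion groups \cite[Chapter 9]{fuchs}. It gives
\[
A\cong\Q^{(r)}\oplus\bigoplus_p\Z(p^\infty)^{(m_p)}\oplus\prod_pA_p,
\]
where $A_p$ is a reduced cotorsion $\Z_p$-module. Moreover, $A_p$ has a direct summand which is the $p$-adic completion of a free $\Z_p$-module of rank $\dim_{\F_p}A/(tA+pA)$. A torsion-free reduced cotorsion $\Z_p$-module is itself such a completion. Let $\Pi$ be the set of primes for which $A_p$ has unbounded exponent.

\medskip
\emph{Step 1: large summands.} Let $p\in\Pi$. If $A=tA+pA$, then Lemma \ref{lem:A}(1) gives $A=A[n!]+pA$ for some $n$. Then $n!A_p$ is divisible, hence zero, which is a contradiction. So $tA+pA$ has index $\cc$. Thus $A_p$ has as a summand the completion of a free $\Z_p$-module of rank $\cc$.

Let $p\notin\Pi$, and let $A_p$ have exponent $p^k$. If $k\geq1$, then $A[p^{k-1}]+pA$ is a proper tame subgroup. Hence $A_p$ has $(\Z/p^k)^{(\cc)}$ as a summand. Also, $m_p$ is the dimension of the tame subgroup $p^kA\cap A[p]$. By Silver's theorem, $m_p$ is countable or $\cc$.

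\medskip
\emph{Step 2: one prime at a time.} Fix a continuous surjection $\phi$ from a Cantor set $Y$ onto $Q$. Let $J$ be the kernel of the map $\Z[Y]\to A$ induced by $\pi\phi$. For $p\in\Pi$ put $\Lambda=\Z_p$ and $\Lambda_0=\Z_{(p)}$. For $p\notin\Pi$ put $\Lambda=\Lambda_0=\Z/p^k$, with $k$ as in Step 1.

Let $P_p=\varprojlim\Lambda[Y_i]$, where $Y_i$ ranges over the finite continuous quotients of $Y$. This is a metrizable pro-$p$ group, isomorphic to a product of copies of $\Lambda$. The $\Lambda_0$-span $F_p$ of $Y$ in $P_p$ is the free module $\Lambda_0[Y]$, and $F_p\cap pP_p=pF_p$. Let $J_p\subseteq F_p$ be the $\Lambda_0$-span of the image of $J$. Then $F_p/J_p\cong A\otimes\Lambda_0$.

The image of $J$ is the union, over all $n$ and all signs $\epsilon_i$, of the continuous images of the $K_\sigma$ sets $\{\bar y\in Y^n:\prod_i\phi(y_i)^{\epsilon_i}\in N\}$. Hence $J_p$ is $K_\sigma$.

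It is also dense. Indeed, a continuous character of $P_p$ that kills $J_p$ restricts on $Y$ to $\psi\pi\phi$, for some character $\psi$ of $A$. Since $\phi$ is a quotient map, $\psi\pi$ is continuous. It vanishes on the dense subgroup $N$, so it is trivial. The given character therefore vanishes on $Y$, and hence on $P_p$.

Suppose that $p\notin\Pi$. Then $F_p$ is a free, hence injective, $\Z/p^k$-module. So it is a direct summand of $P_p$, and its complement is free of rank at most $\cc$. As $F_p/J_p\cong A/p^kA\cong A_p$, Step 1 gives
\[
P_p/J_p\cong A_p.
\]

Suppose that $p\in\Pi$. Then $F_p/J_p\cong A\otimes\Z_{(p)}$ is the sum of $A_p$, of $\Z(p^\infty)^{(m_p)}$ and of a $\Q$-vector space. So it is cotorsion. The group $P_p/F_p$ is torsion-free, so
\[
P_p/J_p\cong F_p/J_p\oplus P_p/F_p.
\]
Moreover $P_p/F_p$ is a $\Z_{(p)}$-module, and it is cotorsion, being a quotient of a compact group. Hence it is the sum of a $\Q$-vector space and the completion of a free $\Z_p$-module of rank at most $\cc$. By Step 1, $A_p$ absorbs the latter summand. Thus
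\[
P_p/J_p\cong A_p\oplus\Z(p^\infty)^{(m_p)}\oplus W_p
\]
for some $\Q$-vector space $W_p$.

\medskip
\emph{Step 3: all primes.} Put $A'=\prod_pP_p\big/\bigoplus_pJ_p$. This is a good group. If $A$ has bounded exponent, then $\Pi=\emptyset$ and almost all $P_p$ are trivial, so $A'\cong A$.

Otherwise $r=\cc$ by Lemma \ref{lem:A}(3). The kernel $\prod_pJ_p/\bigoplus_pJ_p$ of the map $A'\to\prod_p(P_p/J_p)$ is a $\Q$-vector space, so it splits off. By Step 2,
\[
A'\cong\Q^{(r')}\oplus\bigoplus_{p\in\Pi}\Z(p^\infty)^{(m_p)}\oplus\prod_pA_p
\]
for some $r'\leq\cc$. Therefore
\[
A\cong A'\oplus\Q^{(\cc)}\oplus\bigoplus_{p\notin\Pi}\Z(p^\infty)^{(m_p)}.
\]
This group is good by Step 1 and Lemma \ref{lem:div}.
\end{proof}

\begin{theorem}\label{thm:main}
For an abelian group $A$ the following are equivalent.
\begin{enumerate}
\item[(1)] $A\cong G^{00}/G^\infty$ for a group $G$ definable in a countable NIP theory.
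\item[(2)] $A\cong G^{00}_\emptyset/G^\infty_\emptyset$ for a group $G$ definable in some countable theory.
\item[(3)] $A$ is isomorphic to a quotient of a compact metrizable group by a dense $K_\sigma$ normal subgroup.
\item[(4)] $A$ is isomorphic to a quotient of a metrizable profinite abelian group by a dense $K_\sigma$ subgroup.
\end{enumerate}
In $(1)$ one may take $G=G^{00}$ to be a central extension of $\SL_2$ over an ordered field.
\end{theorem}
\begin{proof}
The implication $(1)\Rightarrow(2)$ is trivial. For $(2)\Rightarrow(3)$, write $G/G^\infty_\emptyset\cong Q/N$ using Fact \ref{f:kr}. Then $A\cong\overline N/N$ by Fact \ref{f:gis}(1). Proposition \ref{prop:good} gives $(3)\Rightarrow(4)$, and Theorem \ref{thm:prof} gives $(4)\Rightarrow(1)$.
\end{proof}

The isomorphism in $(3)\Rightarrow(4)$ is one of abstract groups. We claim preservation of Borel cardinality only in the situation of Theorem \ref{thm:prof}.

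\section{Commutativity}

One might try to obtain a non-abelian quotient by replacing the kernel $Z$ of Section 3 with a nilpotent or solvable group. Under NIP this cannot succeed.

\begin{proposition}\label{prop:central}
Let $G$ have NIP, and let $R\lhd G$ be definable with $R^{00}=R^\infty$. Put $S=G/R$. Then the natural map $G^{00}/G^\infty\to S^{00}/S^\infty$ is surjective with central kernel.
\end{proposition}
\begin{proof}
Since $R^{00}$ does not depend on parameters, it is normal in $G$. The kernel of the conjugation action of $G$ on the bounded group $R/R^{00}$ is
\[
\{g\in G:[g,r]\in R^{00}\text{ for all }r\in R\}.
\]
It is type-definable and has bounded index, so it contains $G^{00}$. Hence
\[
[G^{00},R]\subseteq R^{00}=R^\infty\subseteq G^\infty.
\]
The components of $G$ map onto those of $S$. So the map in question is surjective, and its kernel is $(G^{00}\cap R)G^\infty/G^\infty$. This subgroup is central by the inclusion above.
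\end{proof}

\begin{corollary}
Let $G$ have NIP. Suppose that $G$ has a series of length $n\geq1$ of definable normal subgroups such that the two components agree in each factor. Then $G^{00}/G^\infty$ is nilpotent of class at most $n-1$. In countable NIP theories, the quotients arising for $n=2$ are exactly the groups of Theorem \ref{thm:main}.
\end{corollary}
\begin{proof}
The first assertion follows from Proposition \ref{prop:central} by induction on $n$. So for $n=2$ the quotient is abelian. Conversely, the groups of Theorem \ref{thm:prof} have such a series, with factors $Z$ and $\SL_2(K)$. The components agree in $Z$ by Fact \ref{f:hp}, and $\SL_2(K)^\infty=\SL_2(K)$ by Fact \ref{f:gis}(3).
\end{proof}

It remains open whether $G^{00}/G^\infty$ is abelian for every definable group with NIP. If it is, then Theorem \ref{thm:main} lists all the quotients that occur in countable NIP theories.

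\end{document}
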